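\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\newcommand{\W}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{qn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Indefinite BMV theorem and classification of word weights]{Indefinite
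Bessis--Moussa--Villani theorem, classification of word weights, and
applications}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Bessis--Moussa--Villani conjecture, Hurwitz products, indefinite
inner product, reflection positivity, Stieltjes moment sequence, operator
monotone function, Markov chain, stable polynomial}

\subjclass[2020]{15A42, 47B50 (primary); 15A24, 44A60, 47A63, 05E05
(secondary)}

\begin{abstract}
By Stahl's theorem (formerly the BMV conjecture), the sum of all words with a
given number of each of two positive semidefinite letters has nonnegative
trace. We study how these words may be weighted. We first extend Stahl's
theorem to indefinite inner product spaces: the letters need only be
nonnegative for a common indefinite form and have nonnegative spectra. We then
show that this extension accounts for all weighted BMV inequalities of two
kinds.
(a)~Let the weight of a word be its trace on an irreducible pair of matrices,
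each with a dominant eigenvalue. The BMV inequality holds if and only if this
pair satisfies the hypotheses of the indefinite theorem.
(b)~Let the weight be a product of positive numbers attached to the lengths of
the runs of each letter. The BMV inequality holds if and only if these numbers
form two Stieltjes moment sequences.

We give four applications. First, the BMV inequality holds for every two-state
Markov weight, including the antiferromagnetic ones.
Second, the functions $\Tr(\varphi(zA)B)^l$ have nonnegative Maclaurin
coefficients, for a power series $\varphi$ with positive coefficients, exactly
when $\varphi$ is operator monotone. This decides the BMV inequality for the
one-row Jack, Hall--Littlewood and Macdonald kernels.
Third, we obtain a positivity theorem for negative powers of bivariate stable
polynomials.
Finally, we return to the questions of Lieb and Lieb--Seiringer: cancellation
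between words in Stahl's theorem is unbounded, and every Hermitian matrix of
positive trace is a Hurwitz product.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Motivation: how far can Stahl's theorem be strengthened?}

Let $\W_{m,l}$ be the set of words of length $m$ in two letters $\x,\y$ that
contain $\y$ exactly $l$ times. We write $w^*$ for the reverse of a word $w$,
and $w(A,B)$ for its value at $\x=A$, $\y=B$. The \textit{Hurwitz products} of
two square matrices are
\[
S_{m,l}(A,B):=\sum_{w\in\W_{m,l}}w(A,B),\qquad\text{so that}\qquad
(A+tB)^m=\sum_{l=0}^m t^lS_{m,l}(A,B).
\]
Throughout, $A\geq0$ means that $A$ is a positive semidefinite
(\textbf{psd}) Hermitian matrix.

The conjecture of Bessis--Moussa--Villani~\cite{BMV}, in the form given to it by
Lieb--Seiringer~\cite{LS}, asserts that $\Tr S_{m,l}(A,B)\geq0$ whenever
$A,B\geq0$. It was proved by Stahl~\cite{Stahl}. Hein\"avaara~\cite{Heina} later
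found the following stronger statement, which is the one deep result that we use.

\begin{theorem}[{\cite[Corollary~1.2]{Heina}}]\label{Theina}
Let $k\geq1$, and let $f:\R\to\R$ be smooth with $f^{(k)}\geq0$ on $\R$. If $A$ is
Hermitian and $B\geq0$, then $t\mapsto\Tr f(A+tB)$ is smooth, with nonnegative
$k$th derivative.
\end{theorem}

Two natural strengthenings of Stahl's theorem are false. Lieb asked whether each
single word has positive trace, and Johnson--Hillar~\cite{HJ} found that
$BABAAB$ does not; see Garbe--Wei~\cite{GW} for recent work on single words.
Lieb--Seiringer~\cite{LS2} considered the positivity of the matrices
$S_{m,l}(A,B)$ themselves. Damase--Khare~\cite{DK} recently showed that for psd
matrices and any one $l\geq1$, this happens for infinitely many $m$ only when
$AB=BA$.

On the positive side, the theorem has been extended to finite von Neumann
algebras by P\u{a}unescu--R\u{a}dulescu--Thom~\cite{PRT}, and refined by
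Dinh--Le--Vuong~\cite{DLV} and Kumar--Meka~\cite{KM}. These works compare or
estimate the \textit{unweighted} sum of words. We take up the problem that lies
between Lieb's question and Stahl's theorem, in which the words carry weights.

\begin{defn}
A \textit{weight} is a complex-valued function $\omega$ on nonempty words that is
invariant under cyclic rotation. Set
\[
S^\omega_{m,l}(A,B):=\sum_{w\in\W_{m,l}}\omega(w)\,w(A,B).
\]
We say that $\omega$ has the \textbf{BMV property} if
$\Tr S^\omega_{m,l}(A,B)\in[0,\infty)$ for all $m\geq1$, all $0\leq l\leq m$,
and all psd matrices $A,B$ of equal size.
\end{defn}

\begin{qn}\label{Qmain}
Which weights have the BMV property?
\end{qn}

Stahl's theorem is the case $\omega\equiv1$. It also supplies more examples. Given
any $P,Q\in\C^{d\times d}$, define the \textit{finite-state weight}
$\omega_{P,Q}(w):=\Tr w(P,Q)$. Then
\begin{equation}\label{Etensor}
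\Tr S^{\omega_{P,Q}}_{m,l}(A,B)=\Tr S_{m,l}(P\otimes A,\,Q\otimes B),
\end{equation}
so $\omega_{P,Q}$ has the BMV property if $P,Q\geq0$. (For an inequality with
weights of alternating sign, see Hein\"avaara~\cite[Lemma~2.5]{Heina2}.) We will
show that there are further finite-state examples, and then that under a
Perron--Frobenius hypothesis we have found all the irreducible ones.

\subsection{Stahl's theorem in indefinite inner product spaces}

\begin{defn}
Let $G$ be an invertible Hermitian matrix, possibly indefinite. A matrix $P$ is
\textbf{$G$-positive} if $GP\geq0$ and all eigenvalues of $P$ are nonnegative.
\end{defn}

The first condition says that $P$ is nonnegative for the form $u^*Gv$. If $G$ is
positive definite, it implies the second. For indefinite $G$ it does not, and a sum of
two $G$-positive matrices can have negative eigenvalues.

\begin{utheorem}[Indefinite BMV theorem]\label{Tindef}
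If $P$ and $Q$ are $G$-positive, then $\Tr S_{m,l}(P,Q)\geq0$ for all
$m\geq l\geq0$. Equivalently, suppose that
\begin{equation}\label{Eblock}
K=\begin{pmatrix}K_1&C\\C^*&K_2\end{pmatrix},\qquad K_1\geq0,\quad K_2\geq0,\quad
C\text{ arbitrary}.
\end{equation}
Then all Maclaurin coefficients of $-\log\det\big(I-\diag(xI,yI)K\big)$ are
nonnegative.
\end{utheorem}

Stahl's theorem is the case $G=I$, which corresponds to $K\geq0$. Thus its
hypothesis can be reduced to the positivity of the two diagonal blocks.

\subsection{Converse results: classifying the weights}

A pair of $d\times d$ matrices is \textit{irreducible} if its only common
invariant subspaces are $0$ and $\C^d$. An eigenvalue is \textit{dominant} if it
is nonzero, algebraically simple, and larger in modulus than all the others.

\begin{utheorem}[Finite-state weights]\label{Tfinite}
Let $(P,Q)$ be an irreducible pair of complex matrices, each having a dominant
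eigenvalue. The following are equivalent:
\begin{enumerate}
\item The weight $\omega_{P,Q}$ has the BMV property.
\item There is an invertible Hermitian $G$ such that $P$ and $Q$ are $G$-positive.
\end{enumerate}
The implication $(2)\implies(1)$ holds for all pairs $(P,Q)$.
\end{utheorem}

No inner product, symmetry or sign is assumed in~(1): the family of trace
inequalities produces all three.

Our second classification allows infinitely many states. A word containing both
letters can be rotated into the form
$\x^{i_1}\y^{j_1}\cdots\x^{i_k}\y^{j_k}$ with all exponents positive. These
powers are its \textit{runs}, and we put $k(w):=k$. Given sequences
$\varphi=(\varphi_i)_{i\geq1}$ and $\psi=(\psi_j)_{j\geq1}$, define the
\textit{run weight}
\[
\omega^{\varphi,\psi}(w):=\varphi_{i_1}\psi_{j_1}\cdots\varphi_{i_k}\psi_{j_k},
\]
with value $0$ on the words $\x^m$ and $\y^m$.

\begin{utheorem}[Run weights]\label{Truns}
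Let $\varphi,\psi$ be sequences of positive numbers. The following are equivalent:
\begin{enumerate}
\item The weight $\omega^{\varphi,\psi}$ has the BMV property.
\item Both are Stieltjes moment sequences: there are positive measures $\mu,\nu$
on $[0,\infty)$ with $\varphi_i=\int t^{i-1}\,d\mu$ and $\psi_j=\int t^{j-1}\,d\nu$
for all $i,j\geq1$.
\end{enumerate}
\end{utheorem}

Stahl's theorem is the single point $\mu=\nu=\delta_1$. The necessity statements
in both classifications come from one constraint, valid for arbitrary weights:
the BMV property forces a form of reflection positivity
(Theorem~\ref{Treflect}).

\subsection{Application 1: Markov chains}

Let $T$ be an entrywise positive matrix, for example a transition matrix. Split
its states into two nonempty classes labeled $\x$ and $\y$, with coordinate
projections $D_1,D_2$. Then $\omega_{D_1T,D_2T}(w)$ is the total weight of the
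closed paths whose labels spell $w$.

\begin{utheorem}\label{Tmarkov}
\hfill
\begin{enumerate}
\item With two states, $\omega_{D_1T,D_2T}$ always has the BMV property. In
particular, for $A,B\geq0$ and $0<l<m$,
\begin{equation}\label{Eising}
\sum_{w\in\W_{m,l}}\gamma^{k(w)}\Tr w(A,B)\geq0\qquad\text{for every }\gamma>0.
\end{equation}
\item With any number of states, suppose that $(D_1T,D_2T)$ is irreducible. Then
$\omega_{D_1T,D_2T}$ has the BMV property if and only if $T$ is similar, via a
block diagonal matrix, to a matrix of the form~\eqref{Eblock}.
\end{enumerate}
\end{utheorem}

The weights in~\eqref{Eising} are those of the Ising ring. The ferromagnetic
range $\gamma\leq1$ follows from Stahl's theorem and~\eqref{Etensor}. For
$\gamma>1$ the transfer matrix has a negative eigenvalue, so that argument does
not apply. Already $(m,l)=(6,3)$ limits how negative the Johnson--Hillar word can
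be:
\begin{equation}\label{EHJ}
\operatorname{Re}\Tr(BABAAB)\geq-\Big(\tfrac13\Tr(A^3B^3)\,\Tr\big((AB)^3\big)\Big)^{1/2},
\qquad\forall A,B\geq0.
\end{equation}

\subsection{Application 2: Operator monotone functions and symmetric functions}

Stahl's theorem can be restated as saying that $\Tr\big(((I-zA)^{-1}B)^l\big)$
has nonnegative coefficients in $z$. The functions that may replace $1/(1-z)$
here turn out to be those of Loewner~\cite{Loewner}.

\begin{utheorem}\label{Tloewner}
Let $\varphi(z)=\sum_{i\geq0}\varphi_iz^i$ converge for $|z|<1$, with all
$\varphi_i>0$. The following are equivalent:
\begin{enumerate}
\item For all $l\geq1$ and $A,B\geq0$, the Maclaurin coefficients of
$z\mapsto\Tr\big((\varphi(zA)B)^l\big)$ are nonnegative.
\item $\varphi$ extends to an operator monotone function on $(-\infty,1)$.
\end{enumerate}
\end{utheorem}

Operator monotonicity appeared earlier in this subject in Hansen's sufficient
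condition~\cite{Hansen} for $\Tr f(A+tB)$ to be completely monotone. Here it is
also necessary.

If $A=\diag(\alpha_1,\dots,\alpha_n)$, the coefficient of $z^a$ in~(1) is
\[
\sum_{p_1,\dots,p_l}g_a(\alpha_{p_1},\dots,\alpha_{p_l})\,
B_{p_1p_2}B_{p_2p_3}\cdots B_{p_lp_1},\qquad\text{where}\quad
\sum_ag_az^a=\prod_{j=1}^l\varphi(z\alpha_{p_j}).
\]
For Stahl's theorem, $g_a$ is the complete homogeneous symmetric polynomial. Its
standard deformations are the one-row polynomials of~\cite{Macdonald}.

\begin{corollary}\label{Csym}
Condition~(1) of Theorem~\ref{Tloewner} holds:
\begin{enumerate}
\item[(a)] for the Jack kernel $(1-z)^{-\theta}$, $\theta>0$, if and only if
$\theta\leq1$;
\item[(b)] for the Hall--Littlewood kernel $(1-tz)/(1-z)$, for every real $t<1$;
\item[(c)] for the Macdonald kernel $(tz;q)_\infty/(z;q)_\infty$, with
$q,t\in(0,1)$, if and only if $t\geq q$.
\end{enumerate}
It fails for $\varphi(z)=e^z$.
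\end{corollary}

\subsection{Application 3: Negative powers of stable polynomials}

A polynomial $p\in\R[x,y]$ is \textit{stable} if it has no zero with
$\operatorname{Im}x>0$ and $\operatorname{Im}y>0$. The problem of deciding when
$p^{-\beta}$ has nonnegative coefficients goes back to Szeg\H{o}; see
Scott--Sokal~\cite{SS}. For psd $K$, the determinant in Theorem~\ref{Tindef} also
arises in the study of infinitely divisible Gaussian squares~\cite{BPR}. In two
variables it suffices to inspect the coordinate axes.

\begin{utheorem}\label{Tstable}
Let $p\in\R[x,y]$ be stable, with $p(0,0)=1$. Suppose that all roots of $p(x,0)$
and of $p(0,y)$ are positive. Then $p^{-\beta}$ has nonnegative Maclaurin
coefficients for every $\beta>0$.
\end{utheorem}

The polynomial may vanish in the negative quadrant, as $1-x-y-xy$ does.

\subsection{Application 4: The questions of Lieb and Lieb--Seiringer}

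Finally, we show that Stahl's theorem has no slack in the two directions that
these authors considered.

\begin{utheorem}\label{Tsharp}
Fix integers $0<l<m$.
\begin{enumerate}
\item Suppose that $\frac1l+\frac1{m-l}<\frac12$. Then
\[
\inf\frac{\Tr S_{m,l}(A,B)}{\Tr(A^{m-l}B^l)}=0,
\]
the infimum being over real positive definite $3\times3$ matrices. Hence
lowering the weight of the one word $A^{m-l}B^l$, by however little, destroys the
BMV inequality.
\item For every $n\geq1$, the values of $S_{m,l}(A,B)$ on positive definite
$n\times n$ matrices are exactly the Hermitian matrices of positive trace.
\end{enumerate}
\end{utheorem}

Part~(1) complements an example of Cha--Lee~\cite{CL}, in which the same ratio is
unbounded above. For $m=2$, part~(2) goes back to Ballantine~\cite{Ball}. It
shows that at fixed $(m,l)$, the trace is the only constraint on the spectrum. In
particular, the eventual positivity results of Damase--Khare~\cite{DK} for other
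symmetric functions of the spectrum cannot hold with a threshold independent of
$(A,B)$, unless the function is positive on the whole half-space of positive trace.

\begin{remark}[Scope]
Theorem~\ref{Tindef} is deduced from Theorem~\ref{Theina}; it is not an independent
proof of Stahl's theorem. Question~\ref{Qmain} is answered completely for the two
classes in Theorems~\ref{Tfinite} and~\ref{Truns}. For arbitrary weights we prove only a
necessary condition. The hypotheses of dominance and of strict positivity in
these two theorems cannot be dropped; see Remark~\ref{Rperiodic}.
\end{remark}

\subsection*{Organization}

Section~\ref{Sindef} proves Theorem~\ref{Tindef}, and Section~\ref{Sreflect}
proves reflection positivity. Section~\ref{Sclass} combines them into
Theorems~\ref{Tfinite} and~\ref{Truns}. The applications follow in
Sections~\ref{Smarkov}--\ref{Ssharp}.

\section{The BMV theorem for indefinite forms}\label{Sindef}

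We begin with a lemma that connects the two forms of Theorem~\ref{Tindef}.

\begin{lemma}\label{Lkrein}
Let $G$ be invertible and Hermitian. Suppose that $GP=VV^*$, with $V$ injective.
The following are equivalent:
{\rm(a)}~$P$ is $G$-positive;
{\rm(b)}~$V^*G^{-1}V\geq0$;
{\rm(c)}~$GP^2\geq0$.
\end{lemma}

\begin{proof}
The matrix $P=G^{-1}VV^*$ has the same nonzero eigenvalues as the Hermitian
matrix $V^*G^{-1}V$, so (a) and (b) are equivalent. Since
$GP^2=V(V^*G^{-1}V)V^*$ and $V^*$ is surjective, so are (b) and (c).
\end{proof}

For any square matrices $P,Q$ we have, near $(x,y)=(0,0)$,
\begin{equation}\label{Elogdet}
-\log\det(I-xP-yQ)=\sum_{m\geq1}\frac1m\sum_{l=0}^m x^{m-l}y^l\,\Tr S_{m,l}(P,Q).
\end{equation}
Suppose that $P,Q$ are $G$-positive. Write $GP=VV^*$ and $GQ=WW^*$ with $V,W$
injective, and set $K:=(V\ W)^*G^{-1}(V\ W)$. Then $K$ has the
form~\eqref{Eblock} by Lemma~\ref{Lkrein}, and
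\[
\det(I-xP-yQ)=\det\big(I-\diag(xI,yI)K\big).
\]
Conversely, let $K$ be as in~\eqref{Eblock}, and let $D_1,D_2$ be the projections
onto its two blocks. If $K$ is invertible, then $D_1K$ and $D_2K$ are
$K$-positive: indeed $KD_iK\geq0$, and the nonzero eigenvalues of $D_iK$ are those
of $K_i$. A singular $K$ is the limit of the invertible matrices
$K+\varepsilon I$. So the two assertions of Theorem~\ref{Tindef} are equivalent,
and we prove the second.

Theorem~\ref{Theina} will reach only half of the coefficients. A symmetry between
the power of a matrix and the order of a derivative supplies the other half.

\begin{proof}[Proof of Theorem~\ref{Tindef}]
Let $c_{a,b}(K)$ be the coefficient of $x^ay^b$. It is a polynomial in the entries
of $K$, so we may assume that $K_1,K_2$ are positive definite, of sizes $n_1,n_2$.
The coefficients $c_{a,0}=\Tr(K_1^a)/a$ and $c_{0,b}=\Tr(K_2^b)/b$ are
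nonnegative. Now let $a,b\geq1$.\medskip

\noindent\textbf{Step 1:} \textit{(Reduction to $a\leq b$.)}
Interchanging the blocks of $K$ preserves the hypotheses and interchanges $a$ with
$b$. So we may assume that $a\leq b$. Taking a Schur complement,
\[
\det\big(I-\diag(xI,yI)K\big)=\det(I-xK_1)\,\det\big(I-yH(x)\big),
\]
where $H(x):=K_2+xC^*(I-xK_1)^{-1}C$. Therefore
\begin{equation}\label{Ecab}
c_{a,b}(K)=\frac1{b\cdot a!}\,\frac{d^a}{dx^a}\Big|_{x=0}\Tr\big(H(x)^b\big).
\end{equation}

\noindent\textbf{Step 2:} \textit{(Linearizing $H$.)}
For $N>0$, define
\[
A_N:=\begin{pmatrix}-NI&0\\0&K_2\end{pmatrix},\qquad
B_N:=\begin{pmatrix}\sqrt N K_1^{1/2}\\ C^*\end{pmatrix}
\begin{pmatrix}\sqrt NK_1^{1/2}& C\end{pmatrix}\geq0,
\]
and $p_N(\lambda,x):=N^{-n_1}\det(\lambda I-A_N-xB_N)$. Put
$E_N:=(1+\lambda/N)I-xK_1$. Another Schur complement gives
\[
p_N(\lambda,x)=\det(E_N)\,
\det\Big(\lambda I-K_2-xC^*C-x^2C^*K_1^{1/2}E_N^{-1}K_1^{1/2}C\Big).
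\]
Since $xI+x^2K_1(I-xK_1)^{-1}=x(I-xK_1)^{-1}$, it follows that
\begin{equation}\label{Elimit}
p_N(\lambda,x)\longrightarrow\det(I-xK_1)\det\big(\lambda I-H(x)\big)
\qquad(N\to\infty),
\end{equation}
uniformly for bounded complex $\lambda$ and complex $|x|\leq1/(2\|K_1\|)$.

Fix a circle $\Gamma$ in the open right half-plane that encloses the spectrum of
$K_2$. Choose $0<\delta\leq1/(2\|K_1\|)$ such that it encloses the spectrum of $H(x)$
for all $|x|\leq\delta$. By~\eqref{Elimit}, for all large $N$ the polynomial $p_N$
has no zero with $\lambda\in\Gamma$ and $|x|\leq\delta$. For a polynomial $g$, set
\[
F_N(x):=\frac1{2\pi i}\oint_\Gamma g(\lambda)\,
\frac{\partial_\lambda p_N(\lambda,x)}{p_N(\lambda,x)}\,d\lambda.
\]
These functions are holomorphic on $|x|<\delta$, and converge uniformly there to
$\Tr g(H(x))$. Hence so do their derivatives at $0$.\medskip

\noindent\textbf{Step 3:} \textit{(Positivity.)}
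Let $\eta>0$ be smaller than the least eigenvalue of $K_2$, and let $\chi$ be a
smooth probability density supported in $[0,\eta]$. Define
\[
f(u):=\int\max(u-s,0)^b\,\chi(s)\,ds,\qquad g(u):=\int(u-s)^b\,\chi(s)\,ds.
\]
Then $f$ is smooth, $f=0$ on $(-\infty,0]$, and $f=g$ on $[\eta,\infty)$. Moreover
$f^{(a)}\geq0$ on $\R$, because $a\leq b$.

Fix a large $N$. For real $x$ close enough to $0$, the Hermitian matrix $A_N+xB_N$
has $n_1$ negative eigenvalues. Its other $n_2$ eigenvalues exceed $\eta$ and lie
inside $\Gamma$. So $F_N(x)=\Tr f(A_N+xB_N)$ for such $x$, and
Theorem~\ref{Theina} gives $F_N^{(a)}(0)\geq0$. Letting $N\to\infty$, the $a$th
derivative of $\Tr g(H(x))$ at $0$ is nonnegative. Finally let $\eta\to0$. The
coefficients of $g$ tend to those of $u^b$, so $c_{a,b}(K)\geq0$ by~\eqref{Ecab}.
\end{proof}

\begin{corollary}\label{Csuff}
If $P,Q$ are $G$-positive, then $\omega_{P,Q}$ has the BMV property. So does
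$\omega_K:=\omega_{D_1K,D_2K}$, for every $K$ of the form~\eqref{Eblock}.
\end{corollary}

\begin{proof}
For $A,B\geq0$, the matrices $P\otimes A$ and $Q\otimes B$ are
$(G\otimes I)$-positive. Now apply~\eqref{Etensor} and Theorem~\ref{Tindef}. The
second assertion is a special case if $K$ is invertible, and follows by
continuity otherwise.
\end{proof}

Multiplying out the blocks, we record that for positive exponents,
\begin{equation}\label{EomegaK}
\omega_K\big(\x^{i_1}\y^{j_1}\cdots\x^{i_k}\y^{j_k}\big)
=\Tr\prod_{h=1}^k\Big(K_1^{i_h-1}\,C\,K_2^{j_h-1}\,C^*\Big).
\end{equation}

\section{Trace positivity implies reflection positivity}\label{Sreflect}

In this section we fix the numbers $a$ and $b$ of letters $\x$ and $\y$, and put
$m=a+b$. We also fix integers $r,s\geq1$ with
\begin{equation}\label{Ewindow}
\frac ra+\frac sb<\frac12.
\end{equation}
Let $u_1,\dots,u_k$ be nonempty words, where $u_i$ contains $r_i\leq r$ letters
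$\x$ and $s_i\leq s$ letters $\y$. For a weight $\omega$, define the $k\times k$
matrix
\begin{equation}\label{Emoment}
M^\omega_{ij}:=\omega\big(\x^{a-r_i-r_j}\,u_i\,\y^{b-s_i-s_j}\,u_j^*\big).
\end{equation}
Such matrices, whose entries glue one half of an object to the mirror image of
another, are familiar from reflection positivity in statistical mechanics.

\begin{theorem}\label{Treflect}
If $\Tr S^\omega_{m,b}(A,B)\geq0$ for all $A,B\geq0$, then $M^\omega\geq0$.
\end{theorem}

This is immediate from the following asymptotic formula, which we will use again in
Section~\ref{Ssharp}.

\begin{prop}\label{Ptest}
Given $c\in\C^k$, there are positive definite matrices $A_L,B_L$ of size
$2+\sum_i(|u_i|-1)$ and numbers $\Lambda_L>0$, indexed by $L\geq1$, such that for every
weight $\omega$,
\[
\lim_{L\to\infty}\frac{\Tr S^\omega_{m,b}(A_L,B_L)}{m\Lambda_L}
=\sum_{i,j=1}^kc_i\overline{c_j}\,M^\omega_{ij}.
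\]
The matrices are real if $c$ is real.
\end{prop}

\begin{proof}
We build the matrices from a graph, with entries on widely separated scales.\medskip

\noindent\textbf{Step 1:} \textit{(The construction.)}
Condition~\eqref{Ewindow} gives $a>2r$, $b>2s$ and $(a-2r)(b-2s)>4rs$. So we can
choose $\kappa$ with
\[
\frac{2s}{a-2r}<\kappa<\frac{b-2s}{2r}.
\]
Put $\varepsilon:=L^{-\kappa}$ and $\Lambda:=\varepsilon^{2r}L^{b-2s}$. As
$L\to\infty$,
\begin{equation}\label{Escales}
1=o(\Lambda)\qquad\text{and}\qquad\varepsilon^aL^b=o(\Lambda).
\end{equation}

Take two vertices $p,q$, and join them by $k$ internally disjoint paths. The $i$th path has
$|u_i|$ edges, labeled so as to spell $u_i$ when read from $p$ to $q$.
Its first edge has coefficient $c_i\delta_i$, where
\[
\delta_i:=\varepsilon^{r-r_i}L^{s_i-s}\leq1,
\]
and its other edges have coefficient $1$. An edge from $v$ to $v'$ (oriented from
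$p$ towards $q$) with coefficient $z$ defines the Hermitian matrix
$zE_{vv'}+\overline zE_{v'v}$, where the $E_{vv'}$ are matrix units. Let $X$ and
$Y$ be the sums of these matrices over the edges labeled $\x$ and $\y$,
respectively. Their norms are less than some constant $\mu$ independent of $L$.
Define the positive definite matrices
\[
A_L:=E_{pp}+\varepsilon(\mu I+X),\qquad B_L:=LE_{qq}+\mu I+Y.
\]

\noindent\textbf{Step 2:} \textit{(Expansion in walks.)}
Each trace $\Tr w(A_L,B_L)$ is a sum over closed walks that take one step for each
letter of $w$. A step is of one of three kinds:
\begin{itemize}
\item a \textit{heavy stay}, which is an $\x$-step at $p$ with factor $1$, or a
$\y$-step at $q$ with factor $L$;
\item a \textit{light stay} at any vertex, with factor $\varepsilon\mu$ for $\x$
and $\mu$ for $\y$;
\item a \textit{move} along an edge carrying the current letter. Its factor is the
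coefficient of the edge (conjugated if the edge is traversed backwards), times
$\varepsilon$ if the letter is $\x$.
\end{itemize}
Thus a step that is not a heavy stay has factor $O(\varepsilon)$ for $\x$ and
$O(1)$ for $\y$. The number of walks is independent of $L$.

A walk with no heavy stay at $q$ contributes $O(1)$. A walk with no heavy stay at
$p$ contributes $O(\varepsilon^aL^b)$. Both are $o(\Lambda)$ by~\eqref{Escales}.\medskip

\noindent\textbf{Step 3:} \textit{(The main terms.)}
Every other walk visits both $p$ and $q$. So it traverses all edges of some path
$i$ forwards and, at other times, all edges of some path $j$ backwards. Mark one
such traversal of each of these edges. The marked steps contribute
$c_i\overline{c_j}\,\delta_i\delta_j\,\varepsilon^{r_i+r_j}$.

If all unmarked steps are heavy stays, they contribute $L^{b-s_i-s_j}$, and the total
is exactly $c_i\overline{c_j}\Lambda$. If some unmarked step is not a heavy stay,
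we gain a factor $O(\varepsilon)$ or $O(1/L)$, and the total is $o(\Lambda)$.

In the first case, the walk stays at $p$, runs straight along path $i$, stays at $q$,
and returns straight along path $j$. Up to rotation, it reads the word
in~\eqref{Emoment}. For given $(i,j)$ there are exactly $m$ such pairs of a word
and a walk, one for each time at which the departure from $p$ can occur. As
$\omega$ is invariant under rotation, the formula follows.
\end{proof}

\section{Classification of BMV weights}\label{Sclass}

The BMV property is symmetric in the two letters, so Theorem~\ref{Treflect} also
holds with $\x$ and $\y$ interchanged. We use this in both proofs below.

\subsection{Proof of Theorem~\ref{Tfinite}}

The implication $(2)\implies(1)$ is Corollary~\ref{Csuff}. Now assume~(1), and
write $\omega=\omega_{P,Q}$.\medskip

\noindent\textbf{Step 1:} \textit{(Constructing $G$.)}
For Hermitian $A,B$ we have $\overline{\Tr w(A,B)}=\Tr w^*(A,B)$. Since
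$\Tr S^\omega_{m,l}(A,B)$ is real,
\[
\sum_{w\in\W_{m,l}}\big(\omega(w)-\overline{\omega(w^*)}\big)\Tr w(A,B)=0,
\qquad\forall A,B\geq0.
\]
The psd matrices are Zariski dense, so this identity holds for all complex
matrices. Fix $w_0\in\W_{m,l}$, and let $A,B$ be the adjacency matrices of the $\x$-edges and
$\y$-edges of a directed $m$-cycle spelling $w_0$. Then $\Tr w(A,B)$ is the number
of rotations taking $w_0$ to $w$. Hence $\omega(w_0)=\overline{\omega(w_0^*)}$,
that is,
\[
\Tr w_0(P,Q)=\Tr w_0(P^*,Q^*)\qquad\text{for every word }w_0.
\]
Two irreducible representations of an algebra with the same character are
equivalent. So there is an invertible $G$ with $GP=P^*G$ and $GQ=Q^*G$. The matrix
$G^*$ satisfies the same equations, so it is a multiple of $G$ by Schur's lemma.
After multiplying $G$ by a scalar, we may assume that $G=G^*$. Note that
\begin{equation}\label{Eadjoint}
G\,u^*(P,Q)=u(P,Q)^*\,G\qquad\text{for every word }u.
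\end{equation}

\noindent\textbf{Step 2:} \textit{(Normalization.)}
The cases $l=0$ and $l=m$ of~(1) give $\Tr P^m\geq0$ and $\Tr Q^m\geq0$ for all
$m$. So the two dominant eigenvalues are positive. Multiplying $P$ and $Q$ by
positive scalars affects neither (1) nor (2), so we may assume that both
eigenvalues equal $1$.

Let $P\eta=\eta$ and $Q\xi=\xi$ with $\eta,\xi\neq0$. Then $\eta^*G$ and $\xi^*G$
are the corresponding left eigenvectors. The eigenvalues are simple, so $\eta^*G\eta$ and
$\xi^*G\xi$ are nonzero real numbers. Replacing $G$ by $-G$ if necessary, we may
normalize $\xi^*G\xi=1$. Then as $N\to\infty$,
\begin{equation}\label{Eperron}
Q^N\longrightarrow\xi\xi^*G,\qquad P^N\longrightarrow\frac{\eta\eta^*G}{\eta^*G\eta}.
\end{equation}

\noindent\textbf{Step 3:} \textit{(Positivity on a subspace.)}
For $r\geq1$, let $V_r$ be the span of the vectors $u(P,Q)\xi$, where $u$ runs over
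the words with exactly $r$ letters $\x$. We claim that $GP$ and $GP^2$ are psd on
$V_r$.

Let $e\in\{1,2\}$ and $a=2r+e$. Take finitely many such words $u_i$, each with at
most $s$ letters $\y$. Since $r/a<1/2$, condition~\eqref{Ewindow} holds for all
large $b$. By Theorem~\ref{Treflect}, the matrix with entries
\[
\Tr\big(P^e\,u_i(P,Q)\,Q^{b-s_i-s_j}\,u_j^*(P,Q)\big)
\]
is psd. By~\eqref{Eadjoint} and~\eqref{Eperron}, these entries converge as
$b\to\infty$ to
\[
\big(u_j(P,Q)\xi\big)^*\,GP^e\,\big(u_i(P,Q)\xi\big).
\]
This proves the claim.\medskip

\noindent\textbf{Step 4:} \textit{(The subspace is everything.)}
By irreducibility, there is a word $v_0$ with $\eta^*Gv_0(P,Q)\xi\neq0$, and there are
words $v_1,\dots,v_d$ such that the vectors $v_i(P,Q)\eta$ form a basis of $\C^d$.
(Empty words are allowed here.) Let $t_i$ be the number of letters $\x$ in $v_i$.
For large $r$, the vectors
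\[
v_i(P,Q)\,P^{r-t_i-t_0}\,v_0(P,Q)\,\xi,\qquad1\leq i\leq d,
\]
lie in $V_r$. By~\eqref{Eperron}, they converge as $r\to\infty$ to a nonzero multiple of that
basis. So $V_r=\C^d$ for large $r$.

Thus $GP\geq0$ and $GP^2\geq0$, and $P$ is $G$-positive by Lemma~\ref{Lkrein}. In
particular $\eta^*G\eta=\eta^*GP\eta$ is positive. We can therefore repeat Steps~3
and~4 with the letters interchanged and the \textit{same} $G$. This shows that
$Q$ is $G$-positive.\qed

\subsection{Proof of Theorem~\ref{Truns}}

First assume~(2), and fix $m$. A truncated moment sequence of a positive measure
on $[0,\infty)$ is also that of a finitely supported one, by Richter's
theorem~\cite[Chapter~1]{Schmudgen}. So there are diagonal matrices
$K_1,K_2\geq0$ and real vectors $u,v$ with
\[
\varphi_i=u^*K_1^{i-1}u,\qquad\psi_j=v^*K_2^{j-1}v,\qquad1\leq i,j\leq m.
\]
Form the matrix $K$ in~\eqref{Eblock} with $C=uv^*$. By~\eqref{EomegaK}, the weights
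$\omega_K$ and $\omega^{\varphi,\psi}$ agree on $\W_{m,l}$ for $0<l<m$. Now~(1)
follows from Corollary~\ref{Csuff}.

Conversely, assume~(1). Let $r\geq1$ and $a\in\{2r+1,2r+2\}$. Apply
Theorem~\ref{Treflect} to the words $u_i=\y\x^i$ for $1\leq i\leq r$, with $s=1$ and
$b$ large. The word in~\eqref{Emoment} is
$\x^{a-i-j}\,\y\,\x^i\,\y^{b-2}\,\x^j\,\y$, so
\[
M_{ij}=\psi_1^2\,\psi_{b-2}\cdot\varphi_i\,\varphi_{a-i-j}\,\varphi_j.
\]
All terms of $\varphi$ and $\psi$ are positive, so $(\varphi_{a-i-j})_{i,j=1}^r\geq0$.
Reversing the order of the indices, both Hankel matrices
\[
(\varphi_{1+i+j})_{i,j=0}^{r-1}\qquad\text{and}\qquad(\varphi_{2+i+j})_{i,j=0}^{r-1}
\]
are psd, for every $r$. By Stieltjes' theorem~\cite[Chapter~3]{Schmudgen}, $\varphi$
has the form in~(2). By symmetry, so does $\psi$.\qed

\subsection{Tightness of the hypotheses}

For any weight $\omega$ and $l\geq1$, counting words with one marked letter $\y$
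gives
\begin{equation}\label{Emarked}
\Tr S^\omega_{m,l}(A,B)=\frac ml\sum_{i_1+\cdots+i_l=m-l}
\omega(\x^{i_1}\y\cdots\x^{i_l}\y)\,\Tr(A^{i_1}B\cdots A^{i_l}B),
\end{equation}
where the $i_h$ are nonnegative integers.

\begin{remark}\label{Rperiodic}
Consider the irreducible pair
$P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$Q=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. On words containing
both letters, $\omega_{P,Q}$ is the run weight with $\varphi=(0,1,0,1,\dots)$ and
$\psi\equiv1$. By~\eqref{Emarked}, its BMV property is Stahl's theorem for the pair
$(A^2,B)$; the remaining cases $l=0$ hold since $\Tr P^m\geq0$. However, $P$ has a
negative eigenvalue, and $\varphi$ is not a Stieltjes moment sequence. So
dominance is needed in Theorem~\ref{Tfinite}, and strict positivity is needed in
Theorem~\ref{Truns}.
\end{remark}

\section{Application 1: Markov chains}\label{Smarkov}

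\begin{proof}[Proof of Theorem~\ref{Tmarkov}]
\hfill
\begin{enumerate}
\item A positive $2\times2$ matrix $T$ is diagonally similar to the symmetric matrix
$K$ that has the same diagonal and off-diagonal entries $\sqrt{T_{12}T_{21}}$. A
diagonal similarity does not change the weight, so Corollary~\ref{Csuff} applies.
To obtain~\eqref{Eising}, take $K_1=K_2=1$ and $C=\sqrt\gamma$
in~\eqref{EomegaK}.

\item Sufficiency is again Corollary~\ref{Csuff}. For necessity, note that the
nonzero eigenvalues of $D_iT$ are those of the $i$th diagonal block of $T$. So $D_iT$
has a dominant eigenvalue, by Perron's theorem. Hence Theorem~\ref{Tfinite} gives
a $G$ for which both $D_iT$ are $G$-positive.

The kernel of $T$ is a common invariant subspace, so $T$ is invertible. Since
$GT=GD_1T+GD_2T$ is Hermitian, so is $\Pi:=GT^{-1}$, and $G=\Pi T=T^*\Pi$. Now
$T^*\Pi D_iT=GD_iT\geq0$, so $\Pi D_i\geq0$ for $i=1,2$. Thus $\Pi$ is block diagonal and
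positive definite. The matrix
\[
K:=\Pi^{1/2}T\Pi^{-1/2}=\Pi^{-1/2}G\Pi^{-1/2}
\]
is Hermitian. Its diagonal blocks are similar to those of $T$, which have
nonnegative spectra. So $K$ has the form~\eqref{Eblock}.\qedhere
\end{enumerate}
\end{proof}

To deduce~\eqref{EHJ}, set $t_1=\Tr(A^3B^3)$, $t_2=\operatorname{Re}\Tr(BABAAB)$
and $t_3=\Tr((AB)^3)$. Of the twenty words in $\W_{6,3}$, six have $k=1$, twelve
have $k=2$, and two have $k=3$. So~\eqref{Eising} reads
$3t_1+6\gamma t_2+\gamma^2t_3\geq0$ for all $\gamma>0$. If $t_2<0$, this forces
$3t_2^2\leq t_1t_3$.

\section{Application 2: Operator monotone functions}

\begin{proof}[Proof of Theorem~\ref{Tloewner}]
The constant term of $\Tr((\varphi(zA)B)^l)$ is $\varphi_0^l\Tr B^l\geq0$. For
$a\geq1$, the coefficient of $z^a$ is
\[
\sum_{i_1+\cdots+i_l=a}\varphi_{i_1}\cdots\varphi_{i_l}\Tr(A^{i_1}B\cdots A^{i_l}B).
\]
A run $\y^j$ accounts for $j-1$ indices $i_h$ equal to zero. So
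by~\eqref{Emarked}, this coefficient equals
$\frac l{a+l}\Tr S^\omega_{a+l,l}(A,B)$, where $\omega=\omega^{\varphi,\psi}$ and
$\psi_j=\varphi_0^{\,j-1}$. The sequence $\psi$ consists of the moments of a point mass.

By Theorem~\ref{Truns}, condition~(1) therefore holds if and only if
$\varphi_i=\int t^{i-1}d\mu$ for all $i\geq1$, for some positive measure $\mu$ on $[0,\infty)$.
As the series converges for $|z|<1$, such a measure is supported in $[0,1]$. So~(1) is
equivalent to a representation
\[
\varphi(z)=\varphi_0+\int_{[0,1]}\frac z{1-tz}\,d\mu(t).
\]
By Loewner's theorem~\cite{Loewner}, these are the operator monotone functions
on $(-\infty,1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Csym}]
The functions in~(b), and those in~(a) with $\theta\leq1$, are operator monotone.
In~(c), the $q$-binomial theorem gives
\[
\varphi_i=\frac{(t;q)_i}{(q;q)_i}
=\frac{(t;q)_\infty}{(q;q)_\infty}\sum_{k\geq0}\frac{(q/t;q)_k}{(q;q)_k}\,t^k\,(q^k)^i,
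\]
which is a Stieltjes moment sequence if $t\geq q$.

For the negative statements, recall that the ratios $\varphi_{i+1}/\varphi_i$ of a
positive Stieltjes moment sequence are nondecreasing. For the Jack kernel with $\theta>1$
they equal $(\theta+i)/(i+1)$, and for $e^z$ they equal $1/(i+1)$. Both
sequences decrease strictly. For the Macdonald kernel with $t<q$ they equal
$(1-tq^i)/(1-q^{i+1})$. These exceed $1$ and tend to $1$, so they are not
nondecreasing.
\end{proof}

\section{Application 3: Stable polynomials}

\begin{proof}[Proof of Theorem~\ref{Tstable}]
We use a consequence of the Helton--Vinnikov theorem due to
Borcea--Br\"and\'en~\cite[Theorem~1.13]{BB}. Every nonzero stable polynomial in
$\R[x,y]$ has the form $\pm\det(xA+yB-G)$, where $A,B\geq0$ and $G$ are real
symmetric matrices.

As $p(0,0)=1$, the matrix $G$ is invertible and $p=\det(I-xP-yQ)$, with
$P=G^{-1}A$ and $Q=G^{-1}B$. The nonzero eigenvalues of $P$ and $Q$ are the
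reciprocals of the roots of $p(x,0)$ and $p(0,y)$. So $P$ and $Q$ are $G$-positive. By
Theorem~\ref{Tindef} and~\eqref{Elogdet}, the series $-\log p$ has nonnegative
coefficients. Hence so does $p^{-\beta}=\exp(-\beta\log p)$.
\end{proof}

\section{Application 4: The questions of Lieb and Lieb--Seiringer}\label{Ssharp}

Throughout this section, $a=m-l$ and $b=l$.

\subsection{Proof of Theorem~\ref{Tsharp}(1)}

Apply Proposition~\ref{Ptest} with $r=s=1$, the words $u_1=\y$ and $u_2=\y\x$, and
$c=(1,-1)$. The matrices $A_L,B_L$ are real and of size $3$.

For $\omega\equiv1$, every entry of $M^\omega$ equals $1$. So
$\Tr S_{m,l}(A_L,B_L)=o(\Lambda_L)$. Next let $\omega$ be the indicator function of
the $m$ rotations of $\x^a\y^b$. Then $M^\omega_{11}=1$. The other three entries
vanish, because their words have at least two runs of $\x$. So
$\Tr(A_L^aB_L^b)\sim\Lambda_L$, and the ratio tends to $0$. The ratio is never
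negative, by Stahl's theorem.\qed

\subsection{Proof of Theorem~\ref{Tsharp}(2)}

If $A,B$ are positive definite, write $A=A'+\varepsilon I$ and $B=B'+\varepsilon I$
with $A',B'\geq0$ and $\varepsilon>0$. Expand
$\big((A'+tB')+\varepsilon(1+t)I\big)^m$ binomially. Stahl's theorem then gives
$\Tr S_{m,l}(A,B)\geq n\binom ml\varepsilon^m>0$.

Conversely, let $H$ be Hermitian with positive trace. After a unitary conjugation we
may assume that its diagonal entries are equal, hence positive. For $R>1$ and a
Hermitian matrix $Z=(z_{ij})$, define
\[
A:=\diag(R^{bi})_{i=1}^n,\qquad B_{ij}:=R^{-a\min(i,j)-ab|i-j|}\,z_{ij}.
\]
The $(i,j)$ entry of $S_{m,l}(A,B)$ is a sum over walks from $i$ to $j$, with $a$
steps of type $A$ and $b$ steps of type $B$. Suppose that a walk has least index $i_-$,
greatest index $i_+$, and total displacement $V$ (the sum of the lengths of its steps). It
contributes a monomial in the entries of $Z$ times $R^e$, where $e$ is an integer and
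\[
e\leq ab(i_+-i_--V)\leq0.
\]

Equality $e=0$ requires three things: the walk is monotone, all $A$-steps occur at $i_+$,
and every $B$-step has smaller endpoint $i_-$. If $i=j$, the walk is therefore
constant. If $i<j$, the word is $B^bA^a$, and the walk stays at $i$ until its last
$B$-step takes it to $j$. Hence $S_{m,l}(A,B)=F(Z,1/R)$ for a polynomial map $F$
with Hermitian values, and
\[
F(Z,0)_{ii}=\binom ml z_{ii}^{\,b},\qquad F(Z,0)_{ij}=z_{ii}^{\,b-1}z_{ij}\quad(i<j).
\]

The equation $F(Z,0)=H$ has a Hermitian solution $Z_0$ with positive diagonal. The real
Jacobian in $Z$ at $Z_0$ is triangular with positive diagonal entries. By the implicit
function theorem, for all large $R$ there is a Hermitian $Z$ near $Z_0$ with
$F(Z,1/R)=H$. Finally, for $i\neq j$,
\[
\frac{|B_{ij}|}{\sqrt{B_{ii}B_{jj}}}=O\big(R^{(a/2-ab)|i-j|}\big)\longrightarrow0.
\]
So $B$ is positive definite for large $R$, and $S_{m,l}(A,B)=H$.\qed

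\end{document}
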